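\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\da}{\Delta}
\newcommand{\bo}{\partial}
\newcommand{\lni}{\lim_{n\to\infty}}
\newcommand{\ynpd}{Y_{n,p,d}}
\DeclareMathOperator{\prob}{Prob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the top homology threshold]{A short proof of
Kozlov's threshold for the top homology of random $d$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\ynpd$ be the random complex on $n$ vertices with complete
$(d-1)$-skeleton, in which each $d$-simplex is present independently
with probability $p$. Kozlov proved that its $d$th homology group, with
any nontrivial coefficients, has vanishing threshold $p=1/n$. We give
a short proof for all $d\geq 1$. The only substantial step is to encode
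a minimal core with $m$ simplices by a word of $m+d$ vertices whose
last $d$ letters are repetitions.
\end{abstract}

\maketitle

\section{Earlier results on the top homology of random $d$-complexes}

The model for our question is the appearance of cycles in the random
graph $Y_{n,p,1}$, which has $n$ vertices and contains each edge
independently with probability~$p$. The answer in that case goes back
to 1960.

\begin{thm}[Erd\H{o}s--R\'enyi, \cite{ER}]
The probability that $Y_{n,p,1}$ is a forest tends to $1$ if $pn\to0$,
and to $0$ if $pn\to\infty$.
\end{thm}

The higher-dimensional spaces $\ynpd$ were introduced by Linial and
Meshulam~\cite{LM} and by Meshulam and Wallach~\cite{MW}, who studied
their $(d-1)$st homology. Kozlov~\cite{Ko} then showed that $1/n$ is
the threshold for the top homology in every dimension. Below the
threshold, his proof uses a double induction to estimate the
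probability that a given chain is a boundary. This is followed by
separate arguments for $d=1$, $d=2$, and $d\geq3$, the last of which
sums over set partitions. Above the threshold he applies the second
moment method to boundaries of $(d+1)$-simplices.

For $d=2$, Cohen, Costa, Farber, and Kappeler~\cite{CCFK} proved that
the complex even collapses to a graph when $pn\to0$, by analyzing vertex
links and immersed discs. Their result was extended and sharpened as
follows.

\begin{thm}[Aronshtam--Linial--\L uczak--Meshulam, \cite{ALLM}]
For each $d\geq2$ there is an explicit $\gamma_d>0$ with the following
property. Let $p=c/n$, with $0<c<\gamma_d$ fixed, and condition $\ynpd$
on containing no boundary of a $(d+1)$-simplex. Then it collapses to
dimension $d-1$ with probability tending to~$1$.
\end{thm}

The shortest earlier route we know to the vanishing half of Kozlov's
theorem is to take from \cite[Section~4]{ALLM} only what is needed when
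$pn\to0$. A nonzero cycle contains a minimal core (see
Definition~\ref{df:core}), and such cores are excluded in three cases.
Large cores, with $m$ simplices, are handled by the crude count
$n^{d+m}$. Small cores other than simplex boundaries require a
structural argument, which shows that they have at most
$\frac{d+3}{d+4}m$ vertices, and then a second count. Simplex
boundaries are counted separately. Recently Kogan~\cite{Kog} gave
another argument, which follows the exponent of $n$ as a complex is
grown simplex by simplex. It applies to $p=n^{-a}$ with $a>1$, and so
does not cover, for example, $p=1/(n\log n)$.

In this paper we replace the count $n^dn^m$ by $m^dn^m$. One union
bound then treats all sizes of cores, all dimensions, and all
coefficient groups together, and the case distinctions and the
structural argument disappear.

Several ingredients are borrowed. The first moment method for minimal
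cores and the degree bound in Lemma~\ref{lm:easy}(2) are
from~\cite{ALLM}. Growing a cycle across an uncovered face is already
the basic step in~\cite{Ko}. The rule of always taking the first such
face in a fixed order is the one used by Dumer, Kovalev, and
Pryadko~\cite{DKP} to count irreducible codewords. The dimension count
in Section~\ref{sect:4} appears in \cite{CCFK,ALLM}. What we add, and
have not seen elsewhere, is the uniform bound of Lemma~\ref{lm:count},
obtained by noticing that the last $d$ steps of the growth cannot bring
in a new vertex. No result of these papers is assumed below.

\section{Notation and the statement of the theorem}

Fix $d\geq1$. We write $\da_n$ for the simplex with vertex set
$\{1,\dots,n\}$, and identify simplices with their sets of vertices.
The set of $k$-simplices of a complex $\da$ is denoted by $\da(k)$. A
sample $\da\in\ynpd$ consists of the $(d-1)$-skeleton of $\da_n$
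together with a random subset of $\da_n(d)$, whose members are selected
independently with probability~$p$. As $\da$ has no $(d+1)$-simplices,
$H_d(\da;F)$ is just the group of $d$-cycles with coefficients in~$F$.

The following statement is \cite[Theorem 5.1]{Ko}. The case
$F=\mathbb Z_2$ is \cite[Theorem 2.1]{Ko}.

\begin{thm}[Kozlov]\label{thm:main}
Let $d\geq1$, let $F$ be any nontrivial abelian group, and let
$p=w(n)/n$.
\begin{enumerate}
\item If $w(n)\to0$, then $\lni\prob(H_d(\ynpd;F)=0)=1$.
\item If $w(n)\to\infty$, then $\lni\prob(H_d(\ynpd;F)\neq0)=1$.
\end{enumerate}
\end{thm}

One combinatorial notion is needed for the proof.

\begin{df}\label{df:core}
A $(d-1)$-simplex is \emph{free} in a set $T\subseteq\da_n(d)$ if it
lies in exactly one member of $T$. A \emph{core} is a nonempty subset
of $\da_n(d)$ in which no $(d-1)$-simplex is free. A core is
\emph{minimal} if none of its proper subsets is a core.
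\end{df}

\begin{lm}\label{lm:easy}\leavevmode
\begin{enumerate}
\item If $\da\in\ynpd$ and $H_d(\da;F)\neq0$, then $\da(d)$ contains a
minimal core.
\item Every vertex of a core $K$ lies in at least $d+1$ members of $K$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $z$ be a nonzero $d$-cycle. If a $(d-1)$-simplex $e$ lay in
exactly one simplex $t$ of the support of $z$, then the coefficient of
$e$ in $\bo z$ would be, up to sign, the nonzero coefficient of $t$
in~$z$. So the support is a core, and it contains a minimal one.

(2) Let $v\in t\in K$. Each of the $d$ faces of $t$ of dimension $d-1$
that contain $v$ lies in a member of $K$ other than $t$. These $d$
members are distinct, because the union of two such faces is $t$.
\end{proof}

\section{Proof of the vanishing part of Theorem~\ref{thm:main}}

Everything rests on the following count.

\begin{lm}\label{lm:count}
There are at most $m^dn^m$ minimal cores with $m$ members.
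\end{lm}

\begin{proof}
Order the $(d-1)$-simplices of $\da_n$ lexicographically, and let $K$
be a minimal core with $m$ members. We list its members as
$t_1,\dots,t_m$, and record a word $x_1\dots x_{m+d}$ of vertices along
the way.

Start with any member $t_1=\{x_1,\dots,x_{d+1}\}$. Suppose that
$t_1,\dots,t_{i-1}$ have been listed, where $2\leq i\leq m$. By
minimality they do not form a core, so there is a first $(d-1)$-simplex
$e_i$ that is free in $\{t_1,\dots,t_{i-1}\}$. Since $e_i$ is not free
in $K$, it lies in a member of $K$ not yet listed. Choose such a member
as $t_i$, and define the next letter by
\[
t_i=e_i\cup\{x_{i+d}\}.
\]

\emph{The word determines $K$.} Its first $d+1$ letters give $t_1$.
The simplices $t_1,\dots,t_{i-1}$ determine $e_i$, and the letter
$x_{i+d}$ then gives $t_i$.

\emph{The last $d$ letters are repetitions.} By
Lemma~\ref{lm:easy}(2), we have $m>d$, and no vertex of $K$ lies only
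in the last $d$ simplices of the list. Since each $e_i$ is a face of an
earlier simplex, every vertex of $K$ therefore belongs to
\[
t_1\cup\dots\cup t_{m-d}=\{x_1,\dots,x_m\}.
\]

Thus there are at most $n$ choices for each of the first $m$ letters,
and at most $m$ choices for each of the remaining $d$.
\end{proof}

For example, when $d=2$, the boundary of the tetrahedron $1234$ can be
listed as $123$, $124$, $134$, $234$, and its word is then $123444$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A given set of $m$ simplices of dimension $d$ is present with
probability $p^m$. Use Lemmas~\ref{lm:easy}(1) and~\ref{lm:count},
together with $m\leq2^m$. As soon as $2^dw<1$, we get
\[
\prob(H_d(\ynpd;F)\neq0)\leq\sum_{m\geq1}m^dn^mp^m
\leq\sum_{m\geq1}(2^dw)^m=\frac{2^dw}{1-2^dw},
\]
and the right side tends to $0$ with $w$.
\end{proof}

\section{Proof of the nonvanishing part of Theorem~\ref{thm:main}}
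\label{sect:4}

Here it is enough to compare the number of unknowns in $\bo z=0$ with
the number of equations.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $N=\binom nd=|\da(d-1)|$ and $X=|\da(d)|$. The variable $X$ is
binomial, with mean
\[
\mu=p\binom n{d+1}=\frac{w}{d+1}\cdot\frac{n-d}{n}\cdot N
\]
and variance at most $\mu$. Since $w\to\infty$, we have
$\mu/N\to\infty$. For large $n$, Chebyshev's inequality gives
$\prob(X\leq N)\leq\prob(X\leq\mu/2)\leq4/\mu$, which tends to~$0$.

If $X>N$, then the system $\bo z=0$ has a nonzero rational solution
$z=\sum_t z_t\,t$. Rescale it so that the $z_t$ are integers with
greatest common divisor~$1$, and pick $0\neq a\in F$. Then
$\sum_t(z_ta)\,t$ is a $d$-cycle with coefficients in $F$. It is
nonzero, because $a$ is an integer combination of the elements $z_ta$.
Hence $H_d(\da;F)\neq0$.
\end{proof}

\section{Collapsibility and an explicit error bound}

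The proof of Theorem~\ref{thm:main} is complete. Kozlov's argument also
yields a bound of the form $c_d\,w^{d+2}/(1-w)^d$ for all $w<1$. We end
by showing that the same words recover this bound, and that it holds
for collapsibility as well.

\begin{thm}
Let $d\geq1$ and $w=pn<1$. With probability at least
\[
1-\frac{(d+2)^{d-1}}{(d+1)!}\cdot\frac{w^{d+2}}{(1-w)^d},
\]
the complex $\da\in\ynpd$ collapses to dimension $d-1$, and satisfies
$H_d(\da;F)=0$ for all abelian groups $F$ simultaneously.
\end{thm}

\begin{proof}
Remove a free $(d-1)$-simplex together with the $d$-simplex containing
it, and repeat for as long as possible. Any surviving $d$-simplices
form a core. In view of this and Lemma~\ref{lm:easy}(1), it suffices to
bound the probability that $\da(d)$ contains a minimal core.

A core has at least $d+2$ members: apply the argument for
Lemma~\ref{lm:easy}(2) to all $d+1$ faces of $t$ of dimension $d-1$. In
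the proof of Lemma~\ref{lm:count}, the first $d+1$ letters can be
chosen in $m\,(d+1)!$ ways for each $K$. So there are in fact at most
$m^{d-1}n^m/(d+1)!$ minimal cores with $m$ members.

Write $m=d+2+k$, with $k\geq0$. Multiplying the inequalities
$m\leq(d+2)(k+j)/j$ for $1\leq j\leq d-1$ gives
$m^{d-1}\leq(d+2)^{d-1}\binom{k+d-1}{d-1}$. The probability in question
is therefore at most
\[
\frac{(d+2)^{d-1}}{(d+1)!}\,w^{d+2}\sum_{k\geq0}\binom{k+d-1}{d-1}w^k
=\frac{(d+2)^{d-1}}{(d+1)!}\cdot\frac{w^{d+2}}{(1-w)^d}.\qedhere
\]
\end{proof}

\end{document}
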